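\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\PP}{\mathsf P}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\AVR}{\mathsf{AVR}}
\newcommand{\VV}{\mathcal V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}

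\begin{document}

\title[Bishop--Gromov inequality for an arbitrary measure]{A sharp Bishop--Gromov inequality and isoperimetry for Finsler manifolds with $\infty$-Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Finsler $n$-manifold with $\Ric_\infty\geq 0$ satisfies the Bishop--Gromov inequality, with exponent $n$ and sharp constant for integer ratios of the radii, once the center of the balls is integrated against the reference measure. We also describe the equality case. Nothing is assumed on the $S$-curvature, the reversibility or the uniformity constants. For a weighted Riemannian manifold, this means that the weight is arbitrary.

The same method gives a sharp segment inequality and an $n$-dimensional isoperimetric inequality for partitions, under any lower bound on $\Ric_\infty$.
\end{abstract}

\maketitle
\tableofcontents

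\section{Introduction}

On a complete Riemannian $n$-manifold with non-negative Ricci curvature, the Bishop--Gromov inequality says that
\begin{equation}\label{eq:classical}
\frac{\vol(B(x,R))}{\vol(B(x,r))}\leq\Big(\frac Rr\Big)^n,\qquad 0<r\leq R .
\end{equation}
It is through this inequality that the dimension enters most of comparison geometry, from isoperimetric inequalities to the study of fundamental groups.

A Finsler manifold $(X,F)$ has no preferred volume. One therefore fixes a smooth positive measure $\mm$ and works with Ohta's weighted Ricci curvatures \cite{Ohta09,Ohta21},
\[
\Ric_N=\Ric_\infty-\frac{\mathbf S^2}{N-n},\qquad N\in(n,\infty),
\]
where $\mathbf S$ is Shen's $S$-curvature. If $F$ is Riemannian and $\mm=e^{-f}\vol$, then $\mathbf S=df$ and $\Ric_\infty=\Ric+\nabla^2f$ is the Bakry--\'Emery tensor \cite{BE}. The bound $\Ric_N\geq K$ is equivalent to the $\CD(K,N)$ condition. For finite $N$, the bound $\Ric_N\geq0$ gives \eqref{eq:classical} for forward balls, with $N$ in place of $n$ \cite{Qian,Lott,Ohta09}. This allows one to define the asymptotic volume ratio $\AVR_X=\lim_{r\to\infty}\mm(B^+(x,r))/(\omega_Nr^N)$, and it is the setting of the following extension of a theorem of Balogh and Krist\'aly \cite{BK}.

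\begin{theorem}[Manini \cite{Manini}]\label{T:manini}
If a forward-complete measured Finsler manifold satisfies $\CD(0,N)$ with $1<N<\infty$, then its bounded Borel sets satisfy
\[
\PP(E)\geq N(\omega_N\AVR_X)^{\frac1N}\,\mm(E)^{1-\frac1N}.
\]
\end{theorem}

The corresponding Sobolev inequalities are in \cite{Kristaly}. These results are free of the reversibility constant, but their exponent is the parameter $N$ and not the dimension. The choice $N=n$ is possible only when $\mathbf S\equiv0$, and many Finsler metrics admit no measure with this property \cite{OhtaS}.

\smallskip

The weakest of the above conditions is a lower bound on $\Ric_\infty$. It involves no dimension, and neither do its usual consequences, such as the Bakry--Ledoux inequality \cite{BL,Ohta22}. The Gaussian measure on $\R^n$ shows why. It has $\Ric_\infty=1$, yet $\mm(B(x,2))/\mm(B(x,1))$ is unbounded in $x$, and a half-space of small measure $v$ has perimeter of order $v\sqrt{\log(1/v)}$ only. So \eqref{eq:classical} and the isoperimetric inequality fail with every finite exponent.

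Accordingly, the known comparison theorems of the form \eqref{eq:classical} under a bound on $\Ric_\infty$ need a second hypothesis. Wei and Wylie \cite{WW} bound $f$ or its radial derivative. Shen \cite{Shen} and Cheng--Shen \cite{CS} bound the $S$-curvature. Wylie--Yeroshkin \cite{WY} and Lu--Minguzzi--Ohta \cite{LMO} use a modified measure and a reparametrized distance, and a bound on the weight is needed to return to metric balls.

We show that no second hypothesis is needed if the center of the ball is itself distributed according to $\mm$. The inequality then holds with the true dimension and the Euclidean constant.

\subsection{The results}

Throughout, $(X,F,\mm)$ is a connected, forward-complete measured Finsler manifold of dimension $n\geq2$, without boundary. It may be irreversible, with infinite reversibility constant.

Let $\Gamma$ be a group, possibly trivial, acting freely and properly discontinuously on $X$ and preserving $F$ and $\mm$. For $K\in\R$ and $r>0$ set
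\[
\VV_K(r):=\int_{X/\Gamma}\int_{B^+(x,r)}e^{\frac K6\sfd(x,y)^2}\,\mm(dy)\,\mm(dx),
\qquad
\Theta_K(r):=\frac{\VV_K(r)}{r^n}.
\]
These quantities are finite, for instance, when $\mm(X)<\infty$ or when $X/\Gamma$ is compact.

\begin{theorem}\label{T:BG}
Assume $\Ric_\infty\geq K$. Then, for all $r,s>0$,
\begin{equation}\label{eq:subadd}
\Theta_K(r+s)^{r+s}\leq\Theta_K(r)^r\,\Theta_K(s)^s .
\end{equation}
In particular, if $\Ric_\infty\geq0$, then for every $r>0$ and every integer $j\geq1$
\begin{equation}\label{eq:BG}
\int_{X/\Gamma}\mm(B^+(x,jr))\,\mm(dx)\leq j^n\int_{X/\Gamma}\mm(B^+(x,r))\,\mm(dx).
\end{equation}
If $\VV_K(r+s)<\infty$, equality holds in \eqref{eq:subadd} if and only if $K=0$, the flag curvature and the $S$-curvature vanish identically, and every geodesic of length $r+s$ is minimal.
\end{theorem}

For a log-concave measure on a normed space, \eqref{eq:BG} follows from Pr\'ekopa's theorem \cite{Prekopa}, because the difference of two independent random points has an even log-concave density. Theorem~\ref{T:BG} extends this fact to curved spaces, where no difference can be formed.

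The inequality behind Theorem~\ref{T:BG} has a local form, which characterizes the curvature bound. For $\mm\otimes\mm$-a.e.\ pair $(x,y)$ there is a unique minimal geodesic $\gamma^{x,y}:[0,1]\to X$ from $x$ to $y$. Put
\[
\beta(t):=t^{-t}(1-t)^{-(1-t)}\leq2 .
\]

\begin{theorem}\label{T:twopoint}
The bound $\Ric_\infty\geq K$ holds if and only if, for all $t\in(0,1)$ and all non-negative Borel functions $\varphi,\psi\in L^1(\mm\otimes\mm)$,
\begin{equation}\label{eq:twopoint}
\iint\varphi(x,\gamma^{x,y}_t)^t\,\psi(\gamma^{x,y}_t,y)^{1-t}\,
e^{\frac K2t(1-t)\sfd(x,y)^2}\,\mm(dx)\,\mm(dy)
\leq\beta(t)^n\,\|\varphi\|_{L^1}^t\,\|\psi\|_{L^1}^{1-t}.
\end{equation}
In this case, for all Borel sets $A,B$ of finite measure and all Borel functions $h\geq0$,
\begin{equation}\label{eq:segment}
\iint_{A\times B}h(\gamma^{x,y}_t)\,e^{\frac K2t(1-t)\sfd(x,y)^2}\,\mm(dx)\,\mm(dy)
\leq\beta(t)^n\,\mm(A)^t\,\mm(B)^{1-t}\int_Xh\,d\mm .
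\end{equation}
For $K=0$ the constant $\beta(t)^n$ is optimal for each $t$.
\end{theorem}

Integrating \eqref{eq:segment} in $t$ gives the segment inequality of Cheeger and Colding \cite[Theorem~2.11]{CC}, with a constant that does not depend on the measure. The usual proof of that inequality rests on a pointwise volume comparison, which is false here.

We then turn to isoperimetry. The $n$-dimensional inequality fails for a single set, but it holds for partitions.

\begin{theorem}\label{T:partition}
Assume $\Ric_\infty\geq K$, $\mm(X)=1$ and $\diam X\leq D$, where $D=\infty$ is allowed if $K>0$. Set
\[
L:=De^{|K|D^2/4}\quad\text{if }K\leq0,\qquad L:=\min\{D,2/\sqrt K\}\quad\text{if }K>0 .
\]
Then every finite or countable Borel partition $(E_i)_i$ of $X$ satisfies
\begin{equation}\label{eq:partition}
\sum_i\PP(E_i)\geq\frac1{2^{n+5}L}\bigg[\Big(\sum_i\mm(E_i)^2\Big)^{-\frac1n}-1\bigg].
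\end{equation}
\end{theorem}

For $k$ cells of equal measure the bracket equals $k^{1/n}-1$. This order is optimal, as one sees by cutting a flat torus into cubes. Applying the Bakry--Ledoux inequality to each cell gives only the order $\sqrt{\log k}$.

\smallskip

The idea of the proofs is to move both endpoints of a geodesic. When one endpoint is kept fixed, the Jacobian contains the first derivative of the weight, which the curvature does not control. We write $\mm\otimes\mm$ instead as $w\lambda$, where $\lambda$ is the Liouville measure on the space of geodesic segments. For a segment $[a,b]$ of a given geodesic, we compute the mixed derivative $\partial_a\partial_b$ of $(b-a)\log w$. It is the sum of a square, of a value of the index form, and of the integral of $\Ric_\infty$ (see \eqref{eq:mixed}). Hence $(b-a)\log w$ is subadditive when $\Ric_\infty\geq0$. Since $\lambda$ is invariant under the geodesic flow, H\"older's inequality turns this into the statements above.

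Two ingredients are classical. Comparing a Jacobi field with a parallel field along the whole segment is the computation behind the couplings of Kendall \cite{Kendall} and Cranston \cite{Cranston}, and behind the two-point estimates of Andrews and Clutterbuck \cite{AC}. Integrating Jacobians against the Liouville measure goes back to Santal\'o, and was applied to isoperimetry by Croke \cite{Croke}. The new step is the identity \eqref{eq:mixed} and the resulting subadditivity.

The results have some limits. We do not prove that $\Theta_0$ is monotone; for arbitrary radii $r\leq R$ we obtain $\VV_0(R)\leq\lceil R/r\rceil^n\VV_0(r)$. The dimensional constant in \eqref{eq:partition} is not sharp. Smoothness is used in an essential way, so nothing is claimed for non-smooth $\CD(K,\infty)$ spaces.

Section~\ref{S:prel} fixes the notation and describes the Liouville measure. Section~\ref{S:onedim} contains the computation along a single geodesic. In Section~\ref{S:main} we prove \eqref{eq:subadd}, \eqref{eq:BG} and Theorem~\ref{T:twopoint}, and in Section~\ref{S:equality} we treat the equality case. Theorem~\ref{T:partition} is proved in Section~\ref{S:partition}, and the application below in Section~\ref{S:group}.

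\subsection{An application to the fundamental group}

A closed Riemannian $n$-manifold of almost non-negative Ricci curvature has first Betti number at most $n$, by Gromov \cite{Gromov} and Gallot \cite{Gallot}. Its fundamental group is virtually nilpotent, see \cite{CC,KW,BGT}. The weighted results of \cite{WZ} require bounds on the potential. On a cover of a closed manifold, an averaged volume comparison is enough to count orbit points, and we obtain the following.

\begin{corollary}\label{C:group}
There is $\eps(n)>0$ such that, if $X$ is closed and $\Ric_\infty\geq-\eps(n)(\diam X)^{-2}$ for some smooth positive measure, then $b_1(X)\leq n$ and $\pi_1(X)$ is virtually nilpotent.
\end{corollary}

The constant $\eps(n)$ does not depend on the $S$-curvature, the reversibility or the uniformity constants.

\section{Preliminaries}\label{S:prel}

The standard facts recalled in this section can be found in \cite{BCS,Ohta21}.

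\subsection{Finsler geometry}

The function $F:TX\to[0,\infty)$ is positively $1$-homogeneous and smooth away from the zero section. For $v\neq0$, the fiberwise Hessian $g_v$ of $F^2/2$ at $v$ is positive definite. We write $\sfd$ for the induced, possibly asymmetric, distance, and we put
\[
B^+(x,r)=\{y:\sfd(x,y)<r\},\qquad\diam X=\sup_{x,y}\sfd(x,y).
\]
By forward completeness, forward balls are relatively compact and any two points are joined by a minimal geodesic. Moreover the geodesic $\gamma^v$ with initial velocity $v$ is defined for all $t\geq0$. The geodesic flow is $\Phi_tv=\dot\gamma^v_t$.

Along $\gamma=\gamma^v$ there is a frame which is parallel and $g_{\dot\gamma}$-orthonormal. In this frame the Jacobi equation reads
\begin{equation}\label{eq:jacobi}
J''+R(t)J=0,
\end{equation}
where $R(t)$ is a symmetric $n\times n$ matrix and $\tr R(t)=\Ric(\dot\gamma_t)$. The flag curvature vanishes identically exactly when $R=0$ along all geodesics. The differential $d(\exp_x)_v$ sends $\xi$ to $J(1)$, where $J(0)=0$ and $J'(0)=\xi$.

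For a unit vector $u$, let $c(u)\in(0,\infty]$ be the supremum of the times $t$ for which $\gamma^u|_{[0,t]}$ is minimal. The function $c$ is continuous, so
\[
\Omega:=\{\rho u:F(u)=1,\ 0<\rho<c(u)\}
\]
is open in $TX$. For $v\in\Omega$, the curve $\gamma^v|_{[0,1]}$ is the only minimal geodesic between its endpoints, and these are not conjugate. Cut loci are negligible. Hence
\[
\Exp:\Omega\to X\times X,\qquad\Exp(v):=(\gamma^v_0,\gamma^v_1),
\]
is a diffeomorphism onto an open set of full measure.

\subsection{Weighted Ricci curvature}

Write $\mm=\sigma(x)\,dx$ in local coordinates. The distortion
\[
\tau(v):=\log\frac{\sqrt{\det g_v}}{\sigma(x)},\qquad v\in T_xX\setminus\{0\},
\]
is independent of the coordinates and is $0$-homogeneous. If $f(t)=\tau(\Phi_tv)$, then
\[
\mathbf S(v)=f'(0),\qquad\Ric_\infty(v)=\Ric(v)+f''(0).
\]
The notation $\Ric_\infty\geq K$ means that $\Ric_\infty(v)\geq KF(v)^2$ for all $v\neq0$.

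\subsection{Perimeter}

We use the perimeter of \cite{Manini}. The slope of a locally Lipschitz function $u$ is
\[
|\partial u|(x)=\limsup_{y\to x}\frac{(u(x)-u(y))^+}{\sfd(x,y)} .
\]
For a Borel set $E$, the perimeter $\PP(E)$ is the infimum of $\liminf_k\int_X|\partial u_k|\,d\mm$ over all sequences of locally Lipschitz functions $u_k$ converging to $\one_E$ in $L^1_{\rm loc}$.

\subsection{The Liouville measure}

In local coordinates on $TX\setminus0$, set
\[
\lambda:=\det g_v\,dx\,dv .
\]
This is the pull-back of the symplectic volume of $T^*X$ under the Legendre transform. That transform conjugates $\Phi_t$ to a Hamiltonian flow, so $\lambda(\Phi_t\mathcal A)=\lambda(\mathcal A)$ for every Borel set $\mathcal A$ and every $t\geq0$. Since $g_v$ is $0$-homogeneous, we also have $\lambda(\alpha\mathcal A)=\alpha^n\lambda(\mathcal A)$ for $\alpha>0$.

For $v\in\Omega\cap T_xX$ define
\[
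w(v):=e^{-\tau(v)-\tau(\Phi_1v)}\,\big|\det d(\exp_x)_v\big|,
\qquad
w_K(v):=e^{\frac K6F(v)^2}w(v),
\]
where the determinant is computed with respect to $g_v$ and $g_{\Phi_1v}$. Both functions are smooth and positive on $\Omega$.

For an interval $I=[a,b]\subset[0,1]$ of length $|I|=b-a>0$, set
\[
v_I:=|I|\,\Phi_av,\qquad\mathcal A_I:=\{v_I:v\in\mathcal A\}.
\]
The vector $v_I$ represents the subsegment $\gamma^v|_I$. If $v\in\Omega$, then $\gamma^v$ is minimal slightly beyond time $1$. Hence $v_I\in\Omega$ and $\Exp(v_I)=(\gamma^v_a,\gamma^v_b)$.

\begin{lemma}\label{L:change}
The map $\Exp$ pushes $w\lambda|_\Omega$ forward to $\mm\otimes\mm$. For every Borel set $\mathcal A\subset\Omega$ and every Borel function $h\geq0$ on $\Omega$,
\begin{equation}\label{eq:change}
|I|^n\int_{\mathcal A}h(v_I)\,\lambda(dv)=\int_{\mathcal A_I}h\,d\lambda .
\end{equation}
Consequently, for every Borel function $\varphi\geq0$ on $X\times X$,
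\begin{equation}\label{eq:sub}
|I|^n\int_\Omega\varphi(\gamma^v_a,\gamma^v_b)\,w(v_I)\,\lambda(dv)\leq\iint\varphi\,d\mm\,d\mm .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\exp_xv$. By the definition of $\tau$,
\[
\mm(dx)=e^{-\tau(v)}\sqrt{\det g_v}\,dx,\qquad
\mm(dy)=e^{-\tau(\Phi_1v)}\big|\det d(\exp_x)_v\big|\sqrt{\det g_v}\,dv ,
\]
the second formula being valid for fixed $x$. Their product is $w\lambda$. The map $v\mapsto v_I$ is injective and multiplies $\lambda$ by $|I|^n$, which gives \eqref{eq:change}. Finally, \eqref{eq:sub} follows by taking $h=(\varphi\circ\Exp)\,w$ and using $\Omega_I\subset\Omega$.
\end{proof}

\section{One-dimensional analysis}\label{S:onedim}

In this section we fix $v\in\Omega$. We write $\ell=F(v)$ and $f(t)=\tau(\Phi_tv)$, and we let $R(t)$ be as in \eqref{eq:jacobi}.

For $a\in[0,1]$, let $U(a,\cdot)$ and $V(a,\cdot)$ be the matrix solutions of \eqref{eq:jacobi} with
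\[
U(a,a)=0,\quad U'(a,a)=\Id,\qquad V(a,a)=\Id,\quad V'(a,a)=0 .
\]
Here a prime denotes the derivative in the second variable. Differentiating the initial conditions of $U$ in $a$ shows that $\partial_aU=-V$.

For $0\leq a<b\leq1$, the matrix $U(a,b)/(b-a)$ represents the differential of the exponential map at $v_{[a,b]}\in\Omega$, so it is invertible. It equals $\int_0^1U'(a,a+s(b-a))\,ds$, so it extends smoothly to the diagonal $a=b$ with value $\Id$. Its determinant is therefore positive, and
\begin{equation}\label{eq:wI}
w(v_{[a,b]})=e^{-f(a)-f(b)}\det\frac{U(a,b)}{b-a}.
\end{equation}
It follows that
\[
\Psi(a,b):=(b-a)\log w_K(v_{[a,b]})
\]
is smooth on the closed triangle $\{0\leq a\leq b\leq1\}$ and vanishes on the diagonal.

For matrices we use the norm $|A|^2=\tr(A^TA)$. On matrix-valued functions on $[a,b]$ consider the index form
\[
\mathcal I(Z):=\int_a^b\big(|Z'|^2-\tr(Z^TRZ)\big)\,dt .
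\]
Since $U(a,t)$ is invertible for $t\in(a,b]$, Jacobi's criterion shows that $\mathcal I$ is positive definite on functions vanishing at $a$ and $b$. Let $Y$ be the matrix solution of \eqref{eq:jacobi} with $Y(a)=Y(b)=\Id$, and set
\[
\delta(a,b):=\mathcal I(\Id-Y)\geq0 .
\]
If $\delta(a,b)=0$, then $Y\equiv\Id$, and so $R\equiv0$ on $[a,b]$.

\begin{lemma}\label{L:mixed}
For $0\leq a<b\leq1$,
\begin{equation}\label{eq:mixed}
\partial_a\partial_b\Psi(a,b)
=(b-a)\Big|U(a,b)^{-1}-\frac{\Id}{b-a}\Big|^2+\delta(a,b)
+\int_a^b\big(\Ric_\infty(\Phi_tv)-K\ell^2\big)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Put $h=b-a$. Unless an argument is displayed, $U$, $V$, $U'$ and $V'$ are evaluated at $(a,b)$. Since $R$ is symmetric, Wronskians are constant, so
\[
U^TU'=(U')^TU,\qquad (U')^TV-U^TV'=\Id .
\]
The first identity gives $U'U^{-1}=U^{-T}(U')^T$. The second then gives
\begin{equation}\label{eq:wronskian}
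V'-U'U^{-1}V=-U^{-T}.
\end{equation}
Let $G=\log\det U$. Then
\[
\partial_bG=\tr(U'U^{-1}),\qquad\partial_aG=-\tr(U^{-1}V),
\]
and by \eqref{eq:wronskian}
\[
\partial_a\partial_bG=-\tr\big(U^{-1}(V'-U'U^{-1}V)\big)=|U^{-1}|^2 .
\]

Next we compute $\mathcal I(Y)$. We have $Y(t)=V(a,t)+U(a,t)\,U^{-1}(\Id-V)$. Using \eqref{eq:wronskian} again,
\[
Y'(a)=U^{-1}-U^{-1}V,\qquad Y'(b)=U'U^{-1}-U^{-T}.
\]
An integration by parts yields
\[
\mathcal I(Y)=\tr Y'(b)-\tr Y'(a)=\partial_bG-\partial_aG-2\tr U^{-1}.
\]
As $Y$ solves \eqref{eq:jacobi} and $\Id-Y$ vanishes at the endpoints, we also have $\mathcal I(\Id)=\mathcal I(Y)+\delta(a,b)$. Since $\mathcal I(\Id)=-\int_a^b\tr R\,dt$, we obtain
\[
\partial_aG-\partial_bG=-2\tr U^{-1}+\delta(a,b)+\int_a^b\tr R\,dt .
\]

By \eqref{eq:wI},
\[
\Psi=hG-nh\log h-h\big(f(a)+f(b)\big)+\tfrac16K\ell^2h^3 .
\]
The mixed derivatives of the four terms are
\[
\partial_aG-\partial_bG+h|U^{-1}|^2,\qquad\frac nh,\qquad f'(b)-f'(a),\qquad-K\ell^2h .
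\]
Their sum is
\[
\Big(h|U^{-1}|^2-2\tr U^{-1}+\frac nh\Big)+\delta(a,b)+\int_a^b\big(\tr R+f''-K\ell^2\big)\,dt ,
\]
which is the right-hand side of \eqref{eq:mixed}.
\end{proof}

\begin{proposition}\label{P:key}
Assume $\Ric_\infty\geq K$. For every $v\in\Omega$ and every partition $\mathcal P$ of $[0,1]$ into finitely many intervals,
\begin{equation}\label{eq:key}
w_K(v)\leq\prod_{I\in\mathcal P}w_K(v_I)^{|I|}.
\end{equation}
If equality holds for a partition into two intervals, then $R\equiv0$ and $f''\equiv K\ell^2$ on $[0,1]$.
\end{proposition}

\begin{proof}
The three terms in \eqref{eq:mixed} are non-negative. Since $\Psi(c,c)=0$, for $a<c<b$ we get
\[
\Psi(a,c)+\Psi(c,b)-\Psi(a,b)=\int_a^c\int_c^b\partial_s\partial_t\Psi(s,t)\,dt\,ds\geq0 .
\]
Induction on the number of intervals gives \eqref{eq:key}.

If equality holds for $\{[0,c],[c,1]\}$, then $\partial_a\partial_b\Psi(0,1)=0$ by continuity. Thus $\delta(0,1)=0$, so that $R\equiv0$. The last term of \eqref{eq:mixed} vanishes as well, so that $f''\equiv K\ell^2$.
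\end{proof}

In terms of $w$, inequality \eqref{eq:key} reads
\begin{equation}\label{eq:key0}
\sum_{I\in\mathcal P}|I|\log\frac{w(v_I)}{w(v)}\geq\frac K6F(v)^2\Big(1-\sum_{I\in\mathcal P}|I|^3\Big).
\end{equation}

\section{Proof of the main inequalities}\label{S:main}

\begin{proof}[Proof of \eqref{eq:subadd} and \eqref{eq:BG}]
The set $\Omega$, the measure $\lambda$ and the function $w_K$ are $\Gamma$-invariant, and the maps $v\mapsto v_I$ are injective and equivariant. Hence \eqref{eq:change} also holds on $\Omega/\Gamma$. Set $\Omega_r:=\{v\in\Omega:F(v)<r\}/\Gamma$. By Lemma~\ref{L:change},
\[
\VV_K(r)=\int_{\Omega_r}w_K\,d\lambda .
\]

Let $t=r/(r+s)$, and write $v_1=v_{[0,t]}$ and $v_2=v_{[t,1]}$. If $v\in\Omega_{r+s}$, then $v_1\in\Omega_r$ and $v_2\in\Omega_s$. Proposition~\ref{P:key}, H\"older's inequality and \eqref{eq:change} give, in this order,
\begin{equation}\label{eq:chain}
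\begin{aligned}
\VV_K(r+s)
&\leq\int_{\Omega_{r+s}}w_K(v_1)^t\,w_K(v_2)^{1-t}\,d\lambda\\
&\leq\Big(\int_{\Omega_{r+s}}w_K(v_1)\,d\lambda\Big)^t\Big(\int_{\Omega_{r+s}}w_K(v_2)\,d\lambda\Big)^{1-t}\\
&\leq\Big(\frac{\VV_K(r)}{t^n}\Big)^t\Big(\frac{\VV_K(s)}{(1-t)^n}\Big)^{1-t}.
\end{aligned}
\end{equation}
Dividing by $(r+s)^n$, we find $\Theta_K(r+s)\leq\Theta_K(r)^t\,\Theta_K(s)^{1-t}$, which is \eqref{eq:subadd}. By induction, $\Theta_K(jr)\leq\Theta_K(r)$ for all integers $j\geq1$. For $K=0$ this is \eqref{eq:BG}.
\end{proof}

\begin{remark}
Suppose that $X/\Gamma$ is compact. Letting $j\to\infty$ in $\Theta_K(r)\leq\Theta_K(r/j)$ gives the Bishop inequality
\[
\VV_K(r)\leq r^n\int_{\{F<1\}/\Gamma}e^{-2\tau}\,d\lambda .
\]
For a Riemannian metric with $\mm=e^{-f}\vol$ and $\Ric+\nabla^2f\geq0$, it becomes
\[
\int_{X/\Gamma}\mm(B(x,r))\,\mm(dx)\leq\omega_nr^n\int_{X/\Gamma}e^{-2f}\,d\!\vol .
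\]
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:twopoint}]
We keep the notation $v_1=v_{[0,t]}$, $v_2=v_{[t,1]}$.

\smallskip\noindent
{\bf Part 1.} \emph{The curvature bound implies \eqref{eq:twopoint} and \eqref{eq:segment}.}
Since $1-t^3-(1-t)^3=3t(1-t)$, inequality \eqref{eq:key0} gives
\begin{equation}\label{eq:pointwise}
w(v)\,e^{\frac K2t(1-t)F(v)^2}\leq w(v_1)^t\,w(v_2)^{1-t}.
\end{equation}
By Lemma~\ref{L:change}, the left-hand side of \eqref{eq:twopoint} is therefore at most
\[
\int_\Omega\big[\varphi(\gamma^v_0,\gamma^v_t)\,w(v_1)\big]^t\big[\psi(\gamma^v_t,\gamma^v_1)\,w(v_2)\big]^{1-t}\,\lambda(dv).
\]
By H\"older's inequality and \eqref{eq:sub}, this is at most
\[
\big(t^{-n}\|\varphi\|_{L^1}\big)^t\big((1-t)^{-n}\|\psi\|_{L^1}\big)^{1-t},
\]
which proves \eqref{eq:twopoint}. For integrable $h$, the choice $\varphi(x,z)=\one_A(x)h(z)$ and $\psi(z,y)=h(z)\one_B(y)$ gives \eqref{eq:segment}. The general case follows by monotone convergence.

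\smallskip\noindent
{\bf Part 2.} \emph{Inequality \eqref{eq:twopoint} implies the curvature bound.}
Take $t=1/2$. Let $\mathcal A$ be a relatively compact neighborhood of a vector $v\in\Omega$. Let $\varphi$ and $\psi$ be the indicator functions of $\Exp(\mathcal A_{[0,1/2]})$ and $\Exp(\mathcal A_{[1/2,1]})$. By Lemma~\ref{L:change}, inequality \eqref{eq:twopoint} implies
\[
\int_{\mathcal A}w\,e^{KF^2/8}\,d\lambda\leq\Big(\int_{\mathcal A}w(v_1)\,d\lambda\Big)^{1/2}\Big(\int_{\mathcal A}w(v_2)\,d\lambda\Big)^{1/2}.
\]
Shrinking $\mathcal A$ to $v$, we recover \eqref{eq:pointwise} with $t=1/2$, for every $v\in\Omega$.

We apply this to $\eps v$. By \eqref{eq:wI}, for $0\leq a<b\leq\eps$,
\[
\log w(v_{[a,b]})=-f(a)-f(b)-\tfrac16(b-a)^2\Ric(v)+O(\eps^3).
\]
Consequently
\[
\log w(v_{[0,\eps]})-\tfrac12\log w(v_{[0,\eps/2]})-\tfrac12\log w(v_{[\eps/2,\eps]})
=-\tfrac18\eps^2\Ric_\infty(v)+O(\eps^3).
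\]
The left-hand side is at most $-\tfrac18\eps^2KF(v)^2$. Letting $\eps\to0$ gives $\Ric_\infty(v)\geq KF(v)^2$. By homogeneity, this holds for all $v\neq0$.

\smallskip\noindent
{\bf Part 3.} \emph{Optimality.}
In $\R^n$ with the Lebesgue measure, let $Q$ be the unit ball and take $A=-tQ$, $B=(1-t)Q$. The push-forward of the Lebesgue measure on $A\times B$ under $(x,y)\mapsto(1-t)x+ty$ has a continuous density. Its value at the origin is $|Q|=\beta(t)^n|A|^t|B|^{1-t}$. So the constant in \eqref{eq:segment}, and hence the one in \eqref{eq:twopoint}, cannot be lowered.
\end{proof}

\section{The equality case}\label{S:equality}

We now complete the proof of Theorem~\ref{T:BG}. Assume that $\VV_K(r+s)<\infty$ and that equality holds in \eqref{eq:subadd}. Then all the terms in \eqref{eq:chain} are finite and positive, and its three inequalities are equalities.

The first equality and continuity show that \eqref{eq:key} is an equality for the partition $\{[0,t],[t,1]\}$ and every $v\in\Omega_{r+s}$. By Proposition~\ref{P:key}, $R\equiv0$ and $f''\equiv KF(v)^2$ along these segments. Every non-zero vector has a positive multiple in $\Omega_{r+s}$, so the flag curvature vanishes identically.

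It follows that $U(a,b)=(b-a)\Id$ and $f(1)-f(0)=\mathbf S(v)+\frac K2F(v)^2$. By \eqref{eq:wI},
\[
\log\frac{w_K(v_1)}{w_K(v_2)}=f(1)-f(0)+\frac{2t-1}6KF(v)^2=\mathbf S(v)+\frac{1+t}3KF(v)^2 .
\]
Equality in H\"older's inequality makes this function constant on $\Omega_{r+s}$. Replace $v$ with $\eps v$ for $\eps\in(0,1)$. The two terms on the right are homogeneous of degrees $1$ and $2$, so both vanish. Hence $\mathbf S\equiv0$ and $K=0$.

Since $v_1=tv$, the third equality shows that $\Omega_r\setminus t\Omega_{r+s}$ is negligible. Suppose that $c(u)<r+s$ for some unit vector $u$. Then $t\,c(u)<\min\{c(u),r\}$, and we may choose $\rho$ strictly between these two numbers. By continuity of $c$, a neighborhood of $\rho u$ is contained in $\Omega_r\setminus t\Omega_{r+s}$, which is a contradiction. So $c\geq r+s$, that is, all geodesics of length $r+s$ are minimal.

Conversely, assume that $K=0$, that the flag curvature and $\mathbf S$ vanish, and that $c\geq r+s$. Then $w=e^{-2\tau}$ is $0$-homogeneous, and $\Omega_\rho=\{0<F<\rho\}/\Gamma$ for $\rho\leq r+s$. Thus $\Theta_0$ is constant on $(0,r+s]$, and \eqref{eq:subadd} is an equality. \qed

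\begin{remark}
If $X/\Gamma$ is compact, vanishing flag curvature implies that $F$ is locally Minkowskian, by a theorem of Akbar-Zadeh (see \cite[Chapter~12]{BCS}).
\end{remark}

\section{The isoperimetric inequality for partitions}\label{S:partition}

We work under the hypotheses of Theorem~\ref{T:partition}, and we may assume that $\sum_i\PP(E_i)<\infty$. We regard $(\Omega,w\lambda)$ as a probability space, with probability $\mathbb P$ and expectation $\EE$. Then $\gamma=\gamma^v$ is the minimal geodesic between two independent points of law $\mm$, and its length is $\ell=F(v)$. Set
\[
\kappa(t):=\sup_{0\leq\rho\leq D}\rho\,e^{-\frac K2t(1-t)\rho^2},
\qquad
M:=2^n\Big(\int_0^1\kappa(t)\,dt\Big)\sum_i\PP(E_i),
\qquad
q:=\sum_i\mm(E_i)^2 .
\]
Let $\kappa_0:=|K|D^2/6$ if $K<0$, and $\kappa_0:=0$ otherwise.

If $K\leq0$, then $\kappa\leq De^{|K|D^2/8}$. If $K>0$, then $\kappa(t)\leq\min\{D,(eKt(1-t))^{-1/2}\}$, and the second expression has integral $\pi/\sqrt{eK}<2/\sqrt K$. In both cases, since $n\geq2$,
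\begin{equation}\label{eq:L}
e^{\kappa_0/n}\int_0^1\kappa(t)\,dt\leq L .
\end{equation}

We call an interval $[a,b]\subset[0,1]$ \emph{split} if $\gamma_a$ and $\gamma_b$ lie in different cells of the partition. The next lemma bounds the number of split intervals in terms of the perimeter.

\begin{lemma}\label{L:crossing}
For any fixed partition of $[0,1]$ into finitely many intervals, the expected number of split intervals is at most $M$.
\end{lemma}

\begin{proof}
Let $u$ be locally Lipschitz. Since $\sfd(\gamma_t,\gamma_{t+s})=s\ell$ for $s>0$, we have $-(u\circ\gamma)'(t)\leq\ell\,|\partial u|(\gamma_t)$ for a.e.\ $t$. By the definition of $\kappa$ and by \eqref{eq:segment} with $A=B=X$,
\[
\EE\big[(u(\gamma_a)-u(\gamma_b))^+\big]
\leq\int_a^b\kappa(t)\,\EE\Big[e^{\frac K2t(1-t)\ell^2}|\partial u|(\gamma_t)\Big]dt
\leq2^n\int_a^b\kappa\,dt\int_X|\partial u|\,d\mm .
\]
Take locally Lipschitz functions $u_k$ converging to $\one_{E_i}$ almost everywhere, with $\int_X|\partial u_k|\,d\mm\to\PP(E_i)$. The law of $\gamma_t$ is absolutely continuous with respect to $\mm$: for $0<t<1$ this follows from \eqref{eq:segment}, and for $t=0,1$ the law is $\mm$. Fatou's lemma therefore gives
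\[
\mathbb P(\gamma_a\in E_i,\ \gamma_b\notin E_i)\leq2^n\,\PP(E_i)\int_a^b\kappa\,dt .
\]
It remains to sum over $i$ and over the intervals.
\end{proof}

The next lemma shows that many intervals must be split when $q$ is small.

\begin{lemma}\label{L:entropy}
If $k\geq0$ is an integer with $2^k\geq M$, then $q^{-1/n}\leq16\,e^{\kappa_0/n}\,2^k$.
\end{lemma}

\begin{proof}
For an interval $I$ put $J_I:=|I|^n\,w(v_I)/w(v)$. The set of pairs of points lying in a common cell has $\mm\otimes\mm$-measure $q$. So \eqref{eq:sub} gives
\begin{equation}\label{eq:JI}
\EE[J_I]\leq1,\qquad\EE\big[J_I\one_{\{I\text{ is not split}\}}\big]\leq q .
\end{equation}

\smallskip\noindent
{\bf Part 1.} \emph{A random partition.}
A dyadic interval $I$ of length $2^{-k-l}$, with $l\geq0$, is said to have generation $l(I)=l$. Fix an integer $p\geq1$. Start from the intervals of generation $0$, and keep bisecting every split interval of generation less than $p$. This produces a random partition $\mathcal P$ of $[0,1]$, in which only intervals of generation $p$ can be split.

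By Lemma~\ref{L:crossing}, the split dyadic intervals of generation $l$ have expected total length at most $M2^{-k-l}\leq2^{-l}$. An interval of $\mathcal P$ of generation greater than $l$ is contained in a split interval of generation $l$. Hence
\begin{equation}\label{eq:lengths}
\EE\sum_{I\in\mathcal P}|I|\,l(I)\leq\sum_{l\geq0}2^{-l}=2,
\qquad
\EE[\Lambda]\geq1-2^{-p},
\end{equation}
where $\Lambda$ is the total length of the intervals of $\mathcal P$ that are not split.

\smallskip\noindent
{\bf Part 2.} \emph{The estimate.}
For a dyadic interval $I$ of generation $l$, set $c_I:=2^{-l}$ if $I$ is split, and $c_I:=2^{-l}/q$ otherwise. By \eqref{eq:JI}, we have $\EE[c_IJ_I]\leq2^{1-l}$. Summing over all dyadic intervals of all generations, we see that
\[
Z:=\sum_{I\in\mathcal P}|I|\,c_IJ_I\qquad\text{satisfies}\qquad\EE[Z]\leq4 .
\]
Inequality \eqref{eq:key0} holds for every $v$ and every partition, so it may be applied to the random partition $\mathcal P$. Together with the concavity of the logarithm, it gives
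\begin{align*}
-\kappa_0
&\leq\sum_{I\in\mathcal P}|I|\Big(\log(c_IJ_I)-\log c_I+n\big(k+l(I)\big)\log2\Big)\\
&\leq\log Z+\Lambda\log q+nk\log2+(n+1)\log2\sum_{I\in\mathcal P}|I|\,l(I).
\end{align*}
Take expectations, and use $\EE[\log Z]\leq\log4$ and \eqref{eq:lengths}. We obtain
\[
(1-2^{-p})\log\frac1q\leq\kappa_0+(nk+2n+4)\log2 .
\]
Letting $p\to\infty$ yields $q^{-1/n}\leq e^{\kappa_0/n}\,2^{k+2+4/n}$, and $4/n\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:partition}]
If $M\geq1/2$, we can choose $k\geq0$ with $M\leq2^k\leq2M$. Lemma~\ref{L:entropy} then gives $q^{-1/n}\leq32\,e^{\kappa_0/n}M$.

If $M<1/2$, we apply Lemma~\ref{L:crossing} to the trivial partition. The interval $[0,1]$ is split with probability $1-q$, so $1-q\leq M$ and $q>1/2$. Thus $q^{-1/n}-1\leq q^{-1}-1\leq2M$.

In both cases $q^{-1/n}-1\leq32\,e^{\kappa_0/n}M$. By \eqref{eq:L}, the right-hand side is at most $2^{n+5}L\sum_i\PP(E_i)$.
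\end{proof}

\section{The fundamental group}\label{S:group}

We prove Corollary~\ref{C:group}. After rescaling, we may assume that $\diam X=1$, $\mm(X)=1$ and $\Ric_\infty\geq-\eps$. Let $\widehat X\to X$ be a connected regular cover with deck group $\Gamma$, endowed with the lifted structure and measure. Fix $\hat o\in\widehat X$ and set
\[
A_\rho:=\{g\in\Gamma:\sfd(\hat o,g\hat o)<\rho\}.
\]
These sets are finite, contain the identity, and satisfy $A_\rho A_{\rho'}\subset A_{\rho+\rho'}$. They need not be symmetric.

\begin{lemma}\label{L:count}
The set $A_3$ generates $\Gamma$. If $\rho\geq4$, $m\geq1$ is an integer and $\eps\leq(2m\rho)^{-2}$, then
\begin{equation}\label{eq:count}
|A_{m\rho}|\leq2(3m)^n|A_\rho| .
\end{equation}
\end{lemma}

\begin{proof}
Given $g\in\Gamma$, choose points $\hat o=z_0,z_1,\dots,z_k=g\hat o$ with $\sfd(z_i,z_{i+1})<1$. Since $\diam X=1$, there are $g_i,g_i'\in\Gamma$ with $\sfd(g_i\hat o,z_i)\leq1$ and $\sfd(z_i,g_i'\hat o)\leq1$. We may take $g_0=1$ and $g_k=g$. Both $g_i^{-1}g_{i+1}'$ and $g_{i+1}^{-1}g_{i+1}'$ lie in $A_3$. So each $g_i^{-1}g_{i+1}$ lies in the group generated by $A_3$, and so does $g$.

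For $x,y\in X$, let $\nu(x,y,r)$ be the number of lifts of $y$ in the forward ball of radius $r$ about a lift of $x$. Lifting paths of length at most $1$ from $x'$ to $x$ and from $y$ to $y'$, we see that $\nu(x,y,r)\leq\nu(x',y',r+2)$ for all $x,y,x',y'$. On $\widehat X$ we have $\VV_0(r)=\iint\nu(x,y,r)\,d\mm\,d\mm$. Hence
\[
|A_{r-2}|\leq\VV_0(r)\leq|A_{r+2}|,\qquad r>2 .
\]
Theorem~\ref{T:BG} with $K=-\eps$ gives $\VV_0(jr)\leq j^ne^{\eps j^2r^2/6}\,\VV_0(r)$, and the upper bound $\VV_0(r)\leq|A_{r+2}|$ holds for every $r>0$. Take $r=\rho-2\geq\rho/2$ and $j=2m+1\leq3m$. Then $jr-2\geq m\rho$ and $e^{\eps j^2r^2/6}\leq e^{3/8}<2$, which proves \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:group}]
Suppose that $b_1(X)\geq b:=n+1$, and take a cover with $\Gamma=\Z^b$. The set $A_4$ spans $\R^b$. Choose $a_1,\dots,a_b\in A_4$ maximizing $|\det(a_1,\dots,a_b)|$. By Cramer's rule, the coordinates of the elements of $A_4$ in this basis lie in $[-1,1]$. Therefore, for any integer $j\geq1$, the sets
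\[
A_4+3\sum_ik_ia_i,\qquad0\leq k_i<j,
\]
are pairwise disjoint. They are contained in $A_{4m}$ with $m=3bj$. If $\eps\leq(8m)^{-2}$, then \eqref{eq:count} gives $j^{n+1}\leq2(9bj)^n$. This is false for $j=2(9b)^n+1$. Hence $b_1(X)\leq n$ when $\eps$ is small in terms of $n$.

For the second claim we use a theorem of Breuillard, Green and Tao \cite[Corollary~1.7]{BGT}. For every $k\geq1$ there is an integer $C$ such that any finite non-empty subset $A$ of a group with $|A^2|\leq k|A|$ is covered by $C$ left cosets of a virtually nilpotent subgroup. (The side of the cosets can be changed by passing to $A^{-1}$.)

Let $\widehat X$ be the universal cover, let $C$ correspond to $k=2\cdot6^n$, and put $\rho=3C+4$. If $\eps\leq(4\rho)^{-2}$, then \eqref{eq:count} with $m=2$ gives $|A_\rho^2|\leq k|A_\rho|$. So $A_3^C\subset A_\rho$ is covered by $C$ left cosets of a virtually nilpotent subgroup $H$.

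The subsets $A_3^iH$ of $\Gamma/H$, for $i=0,\dots,C$, are increasing, non-empty, and have at most $C$ elements. Two consecutive ones must therefore coincide. This finite set is mapped into itself by every element of $A_3$, and hence is permuted by it. Since $A_3$ generates $\Gamma$, the set is all of $\Gamma/H$. Thus $H$ has finite index, and $\pi_1(X)=\Gamma$ is virtually nilpotent.
\end{proof}

\end{document}
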